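\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Zn}{\Z/n\Z}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\begin{document}
\title{A local--global principle for balanced figures\\ of arbitrary shape in additive cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A figure in an orbit of an additive cellular automaton modulo $n$ is balanced if every residue occurs in it equally often. We decide the existence of balanced figures without any geometric assumption on their shape. Take an additive automaton, of any dimension, with at least two non-zero weights modulo each prime factor of $n$, and take disjoint sets of cells of positive density in a large box. We prove that nearly uniform multiplicities can be prescribed exactly on all these sets if and only if congruences on the sums of the entries and on the sums of their squares can be solved, and we count the solutions asymptotically. The congruences on squares cannot be omitted. When $n$ is coprime to $6$, every large dense shape whose cardinality is divisible by $n$ carries a balanced figure. As an application, we settle the generalized Molluzzo problem of J.~Chappelon for all large orders. It has infinitely many counterexamples modulo $n$ exactly when $n\equiv2\pmod4$, and we list all the large ones.
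\end{abstract}

\section{Introduction}

Let $n\geq2$ and $q\geq1$ be integers and let $W=\sum_z w_zx^z$ be a Laurent polynomial in $x=(x_1,\ldots,x_q)$ over $\Zn$. The \textit{additive cellular automaton} of weight $W$ is the map
$$
\partial_W(a_j)_{j\in\Z^q}=\Bigl(\sum_z w_za_{j+z}\Bigr)_{j\in\Z^q}.
$$
An \textit{orbit} is an array $a=(a_\omega)$ in $\Zn$, indexed by the \textit{cells} $\omega=(i,j)\in\N\times\Z^q$, whose row $i+1$ is the image of its row $i$ under $\partial_W$. A \textit{shape} is a finite set $\Omega$ of cells, and a \textit{figure} of shape $\Omega$ is the restriction of an orbit to $\Omega$. Its \textit{multiplicity function} is $\m_{a,\Omega}(y)=|\{\omega\in\Omega: a_\omega=y\}|$. The figure is \textit{balanced} if this function is constant on $\Zn$. This requires that $n$ divide $|\Omega|$, in which case $\Omega$ is \textit{admissible}.

For the Pascal rule $W=1+x$, and for $1\leq h\leq m$, the classical shapes are
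$$
\begin{array}{ll}
\text{the Steinhaus trapezoid} & \{(i,j): 0\leq i<h,\ 0\leq j<m-i\},\\
\text{the Pascal trapezoid} & \{(i,j): m-h\leq i<m,\ -i\leq j\leq 0\},\\
\text{the lozenge} & \{(i+j,-j): 0\leq i,j<m\}.
\end{array}
$$
The trapezoids with $h=m$ are the Steinhaus triangle of order $m$ and the Pascal triangle. For $W=1+x_1+x_2$, the Steinhaus and Pascal tetrahedra are $\{(i,j):j\in\N^2,\ i+j_1+j_2<m\}$ and $\{(i,-j):j\in\N^2,\ j_1+j_2\leq i<m\}$.

\begin{prob}\label{prob}
Which admissible shapes carry a balanced figure?
\end{prob}

H.~Steinhaus \cite{St} asked this for Steinhaus triangles modulo $2$, and H.~Harborth \cite{Ha} showed that they all do. J.C.~Molluzzo \cite{Mo} extended the question to every modulus. The answer is positive for the powers of $3$ \cite{C08} and for a few small moduli, such as $4$ \cite{CE}. J.~Chappelon \cite{C11} built balanced figures of each planar kind above for odd $n$, including Steinhaus triangles of all orders $m\equiv0\pmod n$ and $m\equiv-1\pmod{3n}$. He posed Problem~\ref{prob} for all these planar shapes, which is the \textit{generalized Molluzzo problem}, and also for tetrahedra and for other additive automata \cite[Problems 1.2 and 7.1--7.3]{C11}. Later he obtained infinite families of balanced simplices under coprimality conditions on $n$ \cite{C15}, and balanced Steinhaus triangles of all orders divisible by $12n$, for every $n$ \cite{C25}. These constructions use periodic orbits fitted to the sides of the figure. We show that, for large figures, the sides play no role.

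We say that $W$ is \textit{non-degenerate} if it has at least two non-zero coefficients modulo each prime factor of $n$. Let $\delta>0$. A family of disjoint shapes $\Omega_1,\ldots,\Omega_L$ is \textit{$\delta$-dense} if it lies in a translate of a box $[0,h)\times[0,m)^q$, with $1\leq h\leq m$, such that
\begin{itemize}
\item[(i)] either $h=m$ and each $\Omega_l$ has at least $\delta m^{q+1}$ cells,
\item[(ii)] or each $\Omega_l$ has at least $\delta m^q$ cells in every row of the box.
\end{itemize}
Case (i) is the main one, and case (ii) allows thin trapezoids. We write $N_l=|\Omega_l|$ and $N=\sum_lN_l$.

Put $n^*=n$ for odd $n$ and $n^*=2n$ for even $n$, so that the square of an element of $\Zn$ is well defined modulo $n^*$. For $\mu:\Zn\to\N$, let
$$
\Sigma(\mu)=\Bigl(\sum_y\mu(y)\,y,\ \sum_y\mu(y)\,y^2\Bigr)\in\Zn\times\Z/n^*\Z .
$$
Our main result is the following local--global principle.

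\begin{thm}\label{main}
Let $W$ be non-degenerate and let $\delta>0$. There is $N_0=N_0(n,W,\delta)$ with the following property. Let $\Omega_1,\ldots,\Omega_L$ be a $\delta$-dense family with $N\geq N_0$. For each $l$, let $\mu_l:\Zn\to\N$ have sum $N_l$ and satisfy $|\mu_l(y)-N_l/n|\leq\sqrt N/\delta$ for all $y$. Then the following are equivalent:
\begin{itemize}
\item some orbit $a$ satisfies $\m_{a,\Omega_l}=\mu_l$ for all $l$;
\item some orbit $a$ satisfies $\Sigma(\m_{a,\Omega_l})=\Sigma(\mu_l)$ for all $l$.
\end{itemize}
In particular, one orbit is balanced on all the $\Omega_l$ if every $N_l$ is divisible by $12n$, or if $\gcd(n,6)=1$ and every $N_l$ is divisible by $n$.
\end{thm}

Neither the non-degeneracy of $W$ nor the second component of $\Sigma$ can be removed, as we show in Section~5. The theorem comes with a count. A \textit{random orbit} is one whose first row has independent uniform entries. It induces the uniform distribution on the figures of any given shape.

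\begin{thm}\label{llt}
Fix a non-degenerate $W$ and $\delta>0$. Put $\gamma(N)=n^{n/2}(2\pi N)^{-(n-1)/2}$. Uniformly over all $\delta$-dense families and all $\mu_l:\Zn\to\N$ of sum $N_l$, a random orbit satisfies, as $N\to\infty$,
$$
\frac{\P(\m_{a,\Omega_l}=\mu_l\text{ for all }l)}{\gamma(N_1)\cdots\gamma(N_L)}
=\mathfrak{S}\,\exp\Bigl(-\sum_{l}\frac{n}{2N_l}\sum_y\Bigl(\mu_l(y)-\frac{N_l}{n}\Bigr)^2\Bigr)+o(1),
$$
where $\mathfrak{S}=n^{2L}\,\P\bigl(\Sigma(\m_{a,\Omega_l})=\Sigma(\mu_l)\text{ for all }l\bigr)$.
\end{thm}

For the classical shapes the congruences can be solved completely.

\begin{thm}\label{figures}
For every $n\geq2$ there is $m_0$ such that, for all $m\geq m_0$ and $1\leq h\leq m$, every admissible triangle, trapezoid, lozenge and tetrahedron above carries a balanced figure, with exactly one family of exceptions: the Steinhaus trapezoids with
$$
n\equiv2\pmod 4,\qquad m+2\text{ a power of }2,\qquad h=m-2 .
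$$
\end{thm}

Proving the existence of a regular structure by a local limit theorem is the strategy of G.~Kuperberg, S.~Lovett and R.~Peled \cite{KLP}. The use of the Cauchy--Schwarz inequality to bound a characteristic function is also standard; see \cite{Be}. The closest probabilistic result is the central limit theorem of G.~Cohen and J.-P.~Conze \cite{CC} for one-dimensional automata modulo a prime. It rests on the scarcity of linear relations between cells, found for the binary Pascal rule in \cite{ABB}. Section~2 and the untwisted moments of Section~3 follow that line. Exact multiplicities need much more, because about $m^{q+1}$ entries depend on only about $m^q$ free variables. The main new step, in Sections~4 and~5, creates an artificial last row inside an arbitrary shape and then collects cancellation along it, by means of two series expansions of $1/W$.

The plan is as follows. Section~2 counts linear relations, and Section~3 deduces a central limit theorem twisted by quadratic functions. Section~4 contains the estimate along a last row. Theorems~\ref{main} and~\ref{llt} are proved in Section~5. Section~6 removes the quadratic congruence for convex shapes and in dimension $q\geq2$. Section~7 proves Theorem~\ref{figures} and adds two explicit constructions, valid for small orders. Open problems are collected in Section~8.

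From now on $W$ is non-degenerate, $p$ is a prime factor of $n$, $\T=\mathbb{R}/\Z$ and $\e(t)=\exp(2\pi\mathrm{i}t)$. For $t\in\T$, $\|t\|$ is the distance to $0$. The positive constants $c$ and $C$, which may change from line to line, and those implied by $\ll$ and $O(\cdot)$ depend only on $n$, $W$, $\delta$ and on parameters declared to be fixed.

\section{Linear relations between cells}

Let $R=(\Zn)[x_1^{\pm1},\ldots,x_q^{\pm1}]$. As $W$ is non-zero modulo each $p$, it is not a zero divisor, and $R$ embeds in $A=R[W^{-1}]$. For $\omega=(i,j)\in\Z^{1+q}$, put $E_\omega=x^jW^i$. The compact group $X=\mathrm{Hom}(A,\Zn)$ is the dual of $A$, and its characters are $\chi_F(a)=\e(a(F)/n)$ for $F\in A$. For $a\in X$, the array $a_\omega=a(E_\omega)$ obeys the local rule on all of $\Z^{1+q}$. Every orbit arises in this way, since characters of $R$ extend to $A$.

We give $X$ its Haar measure, which is also invariant under translation of the cells. The $E_\omega$ of one row are linearly independent, so the entries of that row are independent and uniform. Thus a Haar element of $X$ restricts to a random orbit. Let $X_s$ be the subgroup of arrays that vanish in all rows $i>s$.

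\begin{lem}\label{basic}
\emph{(1)} If $\xi E_\omega+\xi'E_{\omega'}=0$ with $\xi,\xi'\in\Zn$ and $\xi\neq0$, then $\omega=\omega'$ and $\xi'=-\xi$.

\emph{(2)} If $\omega$ lies in a row $i\leq s$, then $a\mapsto a_\omega$ maps $X_s$ onto $\Zn$.
\end{lem}

\begin{proof}
(1) After multiplying by an integer we may assume that $\xi=n/p$. Then $E_{\omega-\omega'}$ is constant modulo $p$. As $W$ is not a monomial modulo $p$, we get $\omega=\omega'$, and the rest follows.

(2) The annihilator of $X_s$ is $W^{s+1}R$. If the map were not onto, we would have $(n/p)E_\omega\in W^{s+1}R$ for some $p$. Then $W$ would divide a monomial modulo $p$, which is impossible.
\end{proof}

Consider the equation
\begin{equation}\label{unit}
F_1E_{\omega_1}+\cdots+F_rE_{\omega_r}=F_0,
\end{equation}
where each unknown $\omega_k$ ranges over a given cube of side $m\geq3$ in $\Z^{1+q}$. A solution is \textit{proper} if no non-empty subsum on the left vanishes.

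\begin{prop}\label{few}
Fix $r\geq1$. Equation \eqref{unit} has $O((\log m)^{C})$ proper solutions, uniformly in the cubes and in $F_0,\ldots,F_r\in A$.
\end{prop}

We use two reductions. If one $\omega_k$ is known, its term can be moved to the right. If one difference $\omega_k-\omega_{k'}$ is known, two terms can be merged. Both turn a proper solution into a proper solution of an equation with $r-1$ unknowns. We first work over a field, by the classical method of derivations; compare \cite{Ma}.

\begin{lem}\label{field}
The bound of Proposition~\ref{few} holds for equations \eqref{unit} over $\K=\F_p(x_1,\ldots,x_q)$.
\end{lem}

\begin{proof}
We use induction on $r$. For $r=1$ there is at most one solution. In general we may assume that $F_0=1$. Write $t_k=F_kE_{\omega_k}$, $\K_s=\K^{p^s}$ and $\Gamma_s=\{\omega:E_\omega\in\K_s\}$. Since $p\Gamma_s\subset\Gamma_{s+1}$, we have $[\Gamma_s:\Gamma_{s+1}]\leq p^{q+1}$. Let $\nu$ be the multiplicity of some non-monomial irreducible factor of $W$ modulo $p$. If $(i,j)\in\Gamma_s$, then $p^s$ divides $\nu i$, and it divides $j$ when $i=0$. So there is $s_0\ll\log m$ such that at most one solution has all its $t_k$ in $\K_{s_0}$.

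For any other solution there is $s<s_0$ such that all the $t_k$ lie in $\K_s$ but not all lie in $\K_{s+1}$. Given $s$, each $\omega_k$ lies in one coset of $\Gamma_s$. Fix $s$ and the classes of the $\omega_k$ modulo $\Gamma_{s+1}$, which can be done in $O(\log m)$ ways. This fixes each $t_k$ up to a factor in $\K_{s+1}$. The partial derivatives of $\K_s=\F_p(x_1^{p^s},\ldots,x_q^{p^s})$ have common kernel $\K_{s+1}$. For one of them, say $D$, the quotients $b_k=Dt_k/t_k$ are therefore not all zero, and they depend only on the data that we have fixed.

Differentiating \eqref{unit} gives $\sum b_kt_k=0$. Choose a minimal vanishing subsum of its non-zero terms, and divide it by one of its $E_{\omega_k}$. We obtain a proper solution of an equation with at most $r-1$ unknowns $\omega_{k'}-\omega_k$, in cubes of side $2m$. By induction, some difference has $O((\log m)^C)$ possible values. We merge the two terms and apply the induction hypothesis again.
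\end{proof}

\begin{proof}[Proof of Proposition~\ref{few}]
We use induction on $r$, and we may assume that $F_1\neq0$. Choose $p$ such that $F_1$ has non-zero image in the $p$-primary factor $A_p$ of $A$. Let $s$ be maximal such that $F_1,\ldots,F_r$ all map into $p^sA_p$. Read \eqref{unit} in $p^sA_p/p^{s+1}A_p\cong A/pA\subset\K$, and discard the terms whose coefficient becomes zero. At least one term remains. If the resulting solution over $\K$ is proper, Lemma~\ref{field} leaves $O((\log m)^C)$ values for some $\omega_k$. Otherwise it has a minimal vanishing subsum, and Lemma~\ref{field} leaves $O((\log m)^C)$ values for some difference. In both cases we reduce the original equation and conclude by induction.
\end{proof}

\section{A central limit theorem with a quadratic twist}

For $\phi:\Zn\to\T$, write $\Delta_r\phi(y)=\phi(y+r)-\phi(y)$. We call $\phi$ \textit{affine} if all its second differences vanish, and \textit{quadratic} if all its third differences vanish. Let $\Q$ be the group of quadratic functions with $\psi(0)=0$. For $\psi\in\Q$, the expression $\psi(y+y')-\psi(y)-\psi(y')$ is biadditive, so it equals $\beta yy'/n$ for some $\beta\in\Zn$. Subtracting a suitable $ty^2/n^*$ from $\psi$ leaves a homomorphism. Hence
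\begin{equation}\label{Q}
\Q=\{y\mapsto sy/n+ty^2/n^*:\ s,t\in\Z\},\qquad|\Q|=n^2 .
\end{equation}

Let $\Omega$ be the union of a $\delta$-dense family. Choose $\psi_\omega\in\Q$ for each $\omega\in\Omega$, with coefficient $\beta_\omega$ as above, and put $\Psi(a)=\e(\sum_\omega\psi_\omega(a_\omega))$.

\begin{lem}\label{gauss}
Let $V=\{\sum_\omega\beta_\omega b_\omega E_\omega:b\in X\}$. Then $|\E\Psi\chi_F|=|V|^{-1/2}$ for $F$ in one coset of $V$, and $\E\Psi\chi_F=0$ for all other $F\in A$.
\end{lem}

\begin{proof}
Let $Y$ be the kernel of $b\mapsto\sum\beta_\omega b_\omega E_\omega$. It has index $|V|$ in $X$, and by symmetry its annihilator is $V$. We have $\Psi(a+b)=\Psi(a)\Psi(b)\e(\sum\beta_\omega a_\omega b_\omega/n)$. So $\Psi$ is a character on $Y$, and $|\E\Psi\chi_F|^2=\E(\Psi\chi_F\mathbf{1}_Y)$. This is $1/|V|$ if $\chi_F=\overline\Psi$ on $Y$, and $0$ otherwise.
\end{proof}

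\begin{prop}\label{clt}
Fix $T>0$. For $\omega\in\Omega$, let $\eta_\omega:\Zn\to[-T,T]$ have mean zero, and put $S=N^{-1/2}\sum_\omega\eta_\omega(a_\omega)$. Then, uniformly as $N\to\infty$,
$$
\E\bigl(\Psi\,\e(S)\bigr)=\exp(-2\pi^2\E S^2)\,\E\Psi+o(1).
$$
\end{prop}

\begin{proof}
Note that $\delta hm^q\leq N\leq m^{q+1}$. The entries are pairwise independent by Lemma~\ref{basic}, so $\E S^2\leq T^2$. Fix $r\geq1$. Expanding each $\eta_\omega$ in characters, we write $S^r=\sum_Fs_r(F)\chi_F$. Here $N^{r/2}s_r(F)$ is a sum of bounded terms, indexed by the representations
$$
F=\xi_1E_{\omega_1}+\cdots+\xi_rE_{\omega_r},\qquad\xi_k\neq0,\quad\omega_k\in\Omega .
$$
Each representation splits into minimal vanishing subsums and a proper remainder, which is empty exactly when $F=0$. Minimal vanishing sums of length $2$ are described by Lemma~\ref{basic}. Those of a given length at least $3$ number $O(N(\log m)^C)$, by Proposition~\ref{few} applied after fixing one cell.

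For $F=0$, the representations having a part of length at least $3$ thus number $O(N^{(r-1)/2}(\log m)^C)$. The others are unions of pairs, and the pairing is unique for all but $O(N^{r/2-1})$ of them. Hence $s_r(0)=M_r+o(1)$, where $M_r$ is the $r$th moment of a centred Gaussian of variance $\E S^2$.

For $F\neq0$, let $\nu_k(F)$ be the number of proper representations of length $k$. The same splitting gives $|s_r(F)|\ll\sum_{k=1}^rN^{-k/2}\nu_k(F)$. Let $\Pi_k$ be the sum of $\nu_k(F)$ over the coset of Lemma~\ref{gauss}. Then
\begin{equation}\label{err}
|\E\Psi S^r-s_r(0)\E\Psi|\ll|V|^{-1/2}\sum_{k=1}^rN^{-k/2}\Pi_k .
\end{equation}
If $\log|V|>\sqrt m$, the trivial bound $\Pi_k\ll N^k$ shows that this is $o(1)$.

Suppose that $\log|V|\leq\sqrt m$. Proposition~\ref{few} gives $\Pi_k\ll|V|(\log m)^C$. On the other hand, fix all the $\xi$'s, the cells $\omega_1,\ldots,\omega_{k-1}$ and the row of $\omega_k$. Then $\xi_kE_{\omega_k}$ must lie in a given coset of $V$. If $t$ cells of the row have this property, their linear independence gives $|V|\geq2^{t-1}$. Hence $\Pi_k\ll N^{k-1}h\sqrt m\ll N^k/\sqrt m$. The geometric mean of these two bounds makes \eqref{err} $O(m^{-1/4}(\log m)^C)$.

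We have shown that $\E\Psi S^r=M_r\E\Psi+o(1)$ and $\E S^r=M_r+o(1)$ for each $r$. Replace $\e(S)$ by its Taylor polynomial of degree $2k-1$, with error at most $(2\pi S)^{2k}/(2k)!$. Letting $N\to\infty$ and then $k\to\infty$ gives the result.
\end{proof}

\section{The last rows: a source of cancellation}

In this section $n=p^f$ is a prime power. We bound an exponential sum over a set of cells in terms of what happens in its last rows alone. We shall use the following consequence of the Smith normal form: for a fixed continuous homomorphism $\mathcal{L}$ between two tori,
\begin{equation}\label{torus}
\mathrm{dist}(\phi,\ker\mathcal{L})\ll\mathrm{dist}(\mathcal{L}\phi,0).
\end{equation}
Let $\nu$ be the $p$-adic valuation on $\Zn$, with $\nu(0)=f$. For $\phi:\Zn\to\T$, define
$$
\tau(\phi)=\max_{y,r,r'}M^{\nu(r)+\nu(r')}\|\Delta_r\Delta_{r'}\phi(y)\|,
$$
where $M=M(n,W)\geq2$ is a constant chosen below.

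\begin{prop}\label{strip}
Let $\Omega$ be a finite subset of $\{i\leq0\}\times[0,m)^q$. Suppose that the functions $\phi_\omega:\Zn\to\T$ satisfy $\tau(\phi_\omega)\leq\tau$ for all $\omega\in\Omega$. Call $\omega$ \emph{good} if equality holds, and let $G_d$ be the number of good cells in the rows $-d<i\leq0$. Then $\Phi=\E\,\e(\sum_\omega\phi_\omega(a_\omega))$ satisfies
\begin{itemize}
\item[\emph{(a)}] $|\Phi|\leq\exp(-c\tau^2G_1)$,
\item[\emph{(b)}] $|\Phi|\leq\exp(-c\tau^2G_d+C\tau^4d^3m^{2q-1})$ for $1\leq d\leq m$.
\end{itemize}
\end{prop}

The proof relies on two lemmas.

\begin{lem}\label{chain}
Let $u_1,\ldots,u_K,v_1,\ldots,v_K$ be independent uniform variables on finite sets. Let $H$ be a product of functions of modulus $1$, none of which depends on both $u_k$ and $v_{k'}$ with $k'>k$. Then $|\E H|^4\leq\prod_k\square_k$, where
$$
\square_k=\max\ \E_{u,u',v,v'}H(u,v)\overline{H(u',v)}\,\overline{H(u,v')}H(u',v').
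$$
Here $H$ is viewed as a function of $(u_k,v_k)$, and the maximum is over the values of the other variables.
\end{lem}

\begin{proof}
Group the factors as $H=H_1\cdots H_K$, where $H_k$ depends only on $v_1,\ldots,v_k$ and $u_k,\ldots,u_K$. Put $P_0=1$ and $P_k=\E_{u_k}(H_kP_{k-1})$, so that $\E H=\E P_K$. The function $P_{k-1}$ does not depend on $v_k$. Once the variables other than $u_k,v_k$ are fixed, $P_k$ is thus the image of $P_{k-1}$ under the operator $L^2(u_k)\to L^2(v_k)$ with kernel $H_k$. The sum of the fourth powers of its singular values is the fourfold average of the statement, formed with $H_k$. Forming it with $H$ gives the same value, since no other factor depends on both $u_k$ and $v_k$. Therefore $\|P_k\|_2\leq\square_k^{1/4}\|P_{k-1}\|_2$.
\end{proof}

Fix a linear form $\lambda:\Z^q\to\Z$ that is injective on the exponents of $W$. Among the exponents with an invertible coefficient, let $z^-$ and $z^+$ be those with least and greatest $\lambda$. Then $\rho=\lambda(z^+-z^-)\geq1$. For a cell $\omega=(-i,j)$ with $i\geq0$, put
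$$
\alpha_\omega=j-iz^-,\qquad\beta_\omega=j-iz^+,\qquad\text{so that}\quad\lambda(\alpha_\omega)-\lambda(\beta_\omega)=i\rho\geq0 .
$$
The pair $(\alpha_\omega,\beta_\omega)$ determines $\omega$. Let $R^+$ be the ring of formal series $\sum c_zx^z$ over $\Zn$ with finitely many terms in each half-space $\lambda\leq t$. Define $R^-$ in the same way with the half-spaces $\lambda\geq t$.

\begin{lem}\label{series}
The polynomial $W$ is invertible in $R^+$ and in $R^-$, so each $F\in A$ has expansions $F^+\in R^+$ and $F^-\in R^-$. There is an integer $C_0\geq1$ such that, for all $\omega=(-i,j)$ with $i\geq0$:
\begin{itemize}
\item[\emph{(1)}] if $x^z$ occurs in $E_\omega^+$, then $|z-\alpha_\omega|\leq C_0(\lambda(z-\alpha_\omega)+C_0)$, and in particular $\lambda(z)\geq\lambda(\alpha_\omega)-C_0$;
\item[\emph{(2)}] modulo $p$, the series $E_\omega^+$ is a non-zero multiple of $x^{\alpha_\omega}$ plus terms with greater $\lambda$.
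\end{itemize}
The same holds for $E_\omega^-$, with $\beta_\omega$ and $-\lambda$ in place of $\alpha_\omega$ and $\lambda$.
\end{lem}

\begin{proof}
Write $W=w_{z^-}x^{z^-}(1+P+pQ)$, where $P,Q\in R$ and all exponents of $P$ have $\lambda\geq1$. Then $1+P$ is invertible in $R^+$, and
$$
(1+P+pQ)^{-i}=\sum_{k<f}\binom{-i}{k}p^kQ^k(1+P)^{-i-k}.
$$
This gives (2). An exponent $z$ occurring on the right is a sum of some number $t$ of exponents of $P$ and of fewer than $f$ exponents of $Q$. So $\lambda(z)\geq t-C$ and $|z|\leq C(t+1)$, which gives (1). The case of $R^-$ is symmetric.
\end{proof}

An array $u=(u_z)$ supported in a half-space $\lambda\leq t$ defines an element $u^+\in X$ by $u^+(F)=\sum_zu_z[x^z]F^+$. Likewise, an array $v$ supported in a half-space $\lambda\geq t$ defines $v^-\in X$. For any random arrays $u_k,v_k$ of these kinds, the invariance of the Haar measure gives
$$
\Phi=\E_a\,\E_{u,v}H,\qquad H=\prod_{\omega\in\Omega}\e\Bigl(\phi_\omega\Bigl(\bigl(a+\textstyle\sum_ku_k^++\sum_kv_k^-\bigr)_\omega\Bigr)\Bigr).
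$$
Only finitely many entries of the $u_k,v_k$ are involved. We fix $a$ and apply Lemma~\ref{chain}. The average defining $\square_k$ is $\E\cos(2\pi Z)$, where $Z$ is the sum over $\omega\in\Omega$ of
\begin{equation}\label{Z}
\begin{aligned}
&\phi_\omega(b_\omega+u^+_\omega+v^-_\omega)-\phi_\omega(b_\omega+u'^+_\omega+v^-_\omega)\\
&\qquad-\phi_\omega(b_\omega+u^+_\omega+v'^-_\omega)+\phi_\omega(b_\omega+u'^+_\omega+v'^-_\omega),
\end{aligned}
\end{equation}
and the array $b$ collects $a$ and the other variables. Our bounds will hold for every $b$.

\begin{proof}[Proof of Proposition~\ref{strip}(a)]
We may assume that $\tau>0$. Suppose that $x^z$ occurs in $E_\omega^+$, that $x^{z'}$ occurs in $E_\omega^-$, and that $\lambda(z')\geq\lambda(z)$. Then
\begin{equation}\label{three}
\lambda(z-\alpha_\omega)+i\rho+\lambda(\beta_\omega-z')\leq0 .
\end{equation}
By Lemma~\ref{series}(1), the three terms are bounded, and $\omega$ lies within a bounded distance $C_1$ of both $(0,z)$ and $(0,z')$.

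Choose $K\gg G_1$ good cells $(0,z_1),\ldots,(0,z_K)$ at mutual distances greater than $2C_1$, with $\lambda(z_1)\leq\cdots\leq\lambda(z_K)$. Let $u_k$ and $v_k$ be uniform arrays supported on $\{z_k\}$. By the previous paragraph, Lemma~\ref{chain} applies, and at most a bounded number $C_2$ of cells depend on both $u_k$ and $v_k$. Only these cells contribute to $Z$. We take $M=2C_2$.

Write $u-u'=r$ and $v-v'=r'$ at the point $z_k$. The term \eqref{Z} is a value of $\Delta_{gr}\Delta_{g'r'}\phi_\omega$, where $g$ and $g'$ are the coefficients of $x^{z_k}$ in $E_\omega^+$ and $E_\omega^-$. For $\omega=(0,z_k)$ we have $g=g'=1$. For every other cell, \eqref{three} and Lemma~\ref{series}(2) show that $p$ divides $g$ or $g'$. As $(0,z_k)$ is good, we can choose $u,u',v,v'$ so that its term has norm $\tau M^{-\nu(r)-\nu(r')}$, with $r,r'\neq0$. Each other term then has norm at most $\tau M^{-\nu(r)-\nu(r')-1}$. So $\|Z\|\gg\tau$ with probability at least $n^{-4}$, and $\square_k\leq1-c\tau^2$.
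\end{proof}

\begin{proof}[Proof of Proposition~\ref{strip}(b)]
Put $\kappa=2d\rho+6C_0$ and $t_k=t_0+k(\kappa+2C_0)$. Let $u_k$ be uniform on the half-space $\lambda<t_k+\kappa$, and let $v_k$ be uniform on the half-space $\lambda\geq t_k$. A cell that depends on $u_k$ and $v_{k'}$ satisfies
$$
t_{k'}-C_0\leq\lambda(\beta_\omega)\leq\lambda(\alpha_\omega)<t_k+\kappa+C_0 .
$$
So $k'\leq k$, and Lemma~\ref{chain} applies. Moreover, $O(d^2m^{q-1})$ cells of $\Omega$ depend on both $u_k$ and $v_k$. Call a cell \textit{$k$-inner} if
$$
t_k+C_0\leq\lambda(\beta_\omega)\leq\lambda(\alpha_\omega)<t_k+\kappa-C_0 ,
$$
and let $g_k$ be the number of good $k$-inner cells. A cell in the rows $-d<i\leq0$ is $k$-inner for some $k\in\Z$ for at least half of the residues $t_0$ modulo $\kappa+2C_0$. Hence we can choose $t_0$ and $K\ll m/d$ with $g_1+\cdots+g_K\geq G_d/2$. It suffices to prove that
\begin{equation}\label{box}
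\square_k\leq1-c\tau^2g_k+C\tau^4d^4m^{2q-2}.
\end{equation}

By \eqref{torus}, each $\phi_\omega$ is the sum of an affine function and of a real function $\eta_\omega$ of size $O(\tau)$. Its Fourier coefficients satisfy $\sum_{\xi\neq0}|\widehat\eta_\omega(\xi)|^2\gg\tau^2$ when $\omega$ is good. Affine functions do not contribute to \eqref{Z}. So $Z$ lifts to the real number $Y(u,v)-Y(u',v)-Y(u,v')+Y(u',v')$, where
$$
Y(u,v)=\sum_{\omega,\xi}\widehat\eta_\omega(\xi)\,\e(\xi b_\omega/n)\,\e(\xi u^+_\omega/n)\,\e(\xi v^-_\omega/n).
$$
In this sum we keep only the pairs $(\omega,\xi)$ for which the characters of $u$ and of $v$ are both non-trivial, since the others cancel in $Z$. Then $\E Z^2=4\E Y^2$ and $\|Z\|_4\leq4\|Y\|_4$.

We first bound $\E Y^2$ from below. The character of $u$ attached to $(\omega,\xi)$ corresponds to the truncation of $\xi E_\omega^+$ to $\lambda<t_k+\kappa$. Let $\omega$ be $k$-inner and $\xi\neq0$. The truncation contains $x^{\alpha_\omega}$, so it is non-zero. If $(\omega',\xi')$ has the same truncation, then $\lambda(\alpha_{\omega'})\leq\lambda(\alpha_\omega)+C_0<t_k+\kappa$, so it also contains $x^{\alpha_{\omega'}}$. Among its terms whose coefficient has least valuation, the one with least $\lambda$ has exponent both $\alpha_\omega$ and $\alpha_{\omega'}$, by Lemma~\ref{series}(2). The same argument applies to $v$ and $\beta_\omega$. So if both characters agree, then $\omega=\omega'$, and then $\xi=\xi'$. By orthogonality, $\E Y^2\gg\tau^2g_k$.

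We now bound $\|Y\|_4$. The inequalities of Burkholder \cite{Bu} and Minkowski give $\|\sum D_j\|_4^2\ll\sum\|D_j\|_4^2$ for martingale differences $D_j$. Order $\Z^q$ totally, compatibly with $\lambda$. Assign to each term of $Y$ the least exponent $z$ of $\xi E_\omega^+$ and the greatest exponent $z'$ of $\xi E_\omega^-$. The term depends only on the entries of $u$ at points $\geq z$ and on those of $v$ at points $\leq z'$. It has mean zero in the entry $u_z$, and also in the entry $v_{z'}$. Let $Y_{z,z'}$ be the sum of the terms assigned to $(z,z')$. Applying the martingale inequality in $z$ and then in $z'$, we get $\|Y\|_4^2\ll\sum\|Y_{z,z'}\|_4^2$.

Since $\lambda(z)\leq\lambda(\alpha_\omega)$ and $\lambda(z')\geq\lambda(\beta_\omega)$, Lemma~\ref{series}(1) shows that $(z,z')$ is at a bounded distance from $(\alpha_\omega,\beta_\omega)$. Thus each $Y_{z,z'}$ has $O(1)$ terms, and $\|Y\|_4^2\ll\tau^2d^2m^{q-1}$. Now \eqref{box} follows from $\cos t\leq1-t^2/2+t^4/24$.
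\end{proof}

\section{The local--global principle}

We return to a general modulus and a $\delta$-dense family. For $\phi=(\phi_1,\ldots,\phi_L)$, with $\phi_l:\Zn\to\T$, put
$$
H(a)=\e\Bigl(\sum_l\sum_{\omega\in\Omega_l}\phi_l(a_\omega)\Bigr),\qquad\Phi(\phi)=\E H(a).
$$
Let $\sigma$ be the largest distance from a $\phi_l$ to the group of quadratic functions.

\begin{prop}\label{decay}
We have $|\Phi(\phi)|\ll\exp(-c(N\sigma^2)^{1/3})+\exp(-cm)$.
\end{prop}

For each $p$, write $\Zn=\Z/p^f\Z\times\Z/n'\Z$ with $p\nmid n'$. For $\varphi:\Zn\to\T$, let $\tau_p(\varphi)$ be the maximum of $\tau(\varphi(\cdot,y'))$ over $y'\in\Z/n'\Z$.

\begin{lem}\label{third}
We have $\sigma\ll\max_{l,p,r}\tau_p(\Delta_r\phi_l)\leq2\max_{l,p}\tau_p(\phi_l)$.
\end{lem}

\begin{proof}
The second inequality is clear. For the first, by \eqref{torus}, it suffices to show that $\varphi$ is quadratic if $\tau_p(\Delta_r\varphi)=0$ for all $p$ and $r$. As $\Delta_{r+r'}=\Delta_r+\Delta_{r'}+\Delta_r\Delta_{r'}$, we need only consider $\theta=\Delta_r\Delta_{r'}\Delta_{r''}\varphi$ with $r,r',r''$ of prime power order. It vanishes by hypothesis if two of the primes coincide. Otherwise the hypothesis gives $\Delta_r\theta=0$. The sum of $\theta$ along a coset of $\langle r\rangle$ telescopes, so $\theta$ is killed by the order of $r$. It is also killed by the order of $r'$, and hence $\theta=0$.
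\end{proof}

\begin{proof}[Proof of Proposition~\ref{decay}]
In case (i), choose $l,p,r$ maximizing $\tau=\tau_p(\Delta_r\phi_l)$ and put $\varphi=\Delta_r\phi_l$. In case (ii), choose $l,p$ maximizing $\tau=\tau_p(\phi_l)$ and put $\varphi=\phi_l$. Let
$$
\Theta=\tau^2hm^q,\qquad d=\lceil h\Theta^{-2/3}\rceil .
$$
Lemma~\ref{third} gives $\Theta\gg N\sigma^2$. We may assume that $\Theta$ exceeds a large constant, so that $d\leq h$.

\medskip\noindent\textit{Claim.} Let functions $\varphi_\omega$ with $\tau_p(\varphi_\omega)\leq\tau$ be attached to some cells of the box in rows $i\leq s$. Suppose that $\varphi_\omega=\varphi$ for at least $\delta dm^q/(4n)$ cells in the rows $s-d<i\leq s$. Then
\begin{equation}\label{claim}
\Bigl|\E\,\e\Bigl(\sum_\omega\varphi_\omega(a_\omega)\Bigr)\Bigr|\ll\exp(-c\Theta^{1/3})+\exp(-cm).
\end{equation}

Choose $y'$ with $\tau(\varphi(\cdot,y'))=\tau$. In each of the $d$ rows, the number of cells with $\varphi_\omega=\varphi$ and $a_\omega\equiv y'\pmod{n'}$ is binomial. By Hoeffding's inequality, it falls below its mean by $\delta m^q/(8n^2)$ with probability at most $\exp(-cm^q)$. Outside an event of probability $O(\exp(-cm))$, there are thus $\gg dm^q$ such cells in total. Condition on $a$ modulo $n'$, which is independent of $a$ modulo $p^f$, and apply Proposition~\ref{strip} after a translation. We have $\tau^2G_d\gg\tau^2dm^q\geq\Theta^{1/3}$. If $d=1$, part (a) gives \eqref{claim}. If $d\geq2$, then $\tau^2d^2m^{q-1}\leq4\Theta^{-1/3}$, so the first term dominates in part (b), and \eqref{claim} follows again.

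\medskip
In case (ii), the claim applies directly, with $s$ the last row of the box.

In case (i), the last rows may be almost empty, and we create better ones. Cover the box by $\lceil m/d\rceil$ disjoint strips of $d$ consecutive rows. The number $K$ of strips that contain at least $\delta dm^q/4$ cells of $\Omega_l$ satisfies $K\geq\delta m/(2d)\gg\min(m,\Theta^{2/3})$. Let $s_1<\cdots<s_K$ be their last rows. By Lemma~\ref{basic}(2) and averaging, there is $b^{(k)}\in X_{s_k}$ that equals $r$ on at least $\delta dm^q/(4n)$ cells of $\Omega_l$ in the $k$th of these strips. Take $\varepsilon,\varepsilon'$ independent and uniform in $\{0,1\}^K$. Since $\Phi(\phi)=\E_a\E_\varepsilon H(a+\sum\varepsilon_kb^{(k)})$, the Cauchy--Schwarz inequality gives
$$
|\Phi(\phi)|^2\leq\E_{\varepsilon,\varepsilon'}\bigl|\E_aH(a+b)\overline{H(a)}\bigr|,\qquad b=\sum_k(\varepsilon_k-\varepsilon_k')b^{(k)} .
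$$
The terms with $\varepsilon=\varepsilon'$ contribute $2^{-K}$. Otherwise let $k$ be the last index where they differ, and assume by symmetry that $\varepsilon_k=1$. Then $b$ vanishes in the rows $i>s_k$ and equals $b^{(k)}$ on the $k$th strip. So the claim applies with $s=s_k$ and $\varphi_\omega=\Delta_{b_\omega}\phi_{l'}$ for $\omega\in\Omega_{l'}$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{llt}]
By Fourier inversion, the probability in question is
$$
\int\Phi(\phi)\,\e\Bigl(-\sum_l\langle\mu_l,\phi_l\rangle\Bigr)d\phi,
$$
over the torus of dimension $(n-1)L$ defined by $\phi_l(0)=0$ for all $l$. Fix $T$. Around each $\psi\in\Q^L$, consider the points $\phi_l=\psi_l+\theta_l/\sqrt{N_l}$, where $\theta_l$ is real, $\theta_l(0)=0$ and $|\theta_l|\leq T$. These neighbourhoods are disjoint for large $N$. By Proposition~\ref{decay}, their complement contributes at most $N^{-(n-1)L/2}(\epsilon(T)+o(1))$, where $\epsilon(T)\to0$ as $T\to\infty$.

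Let $\eta_l$ be $\theta_l$ minus its mean. The integrand does not change if $\theta_l$ is replaced by $\eta_l$. By Proposition~\ref{clt}, near $\psi$ it equals
$$
\Phi(\psi)\,\e\Bigl(-\sum_l\langle\mu_l,\psi_l\rangle\Bigr)\prod_l\exp\Bigl(-\frac{2\pi^2}{n}\sum_y\eta_l(y)^2\Bigr)\e\Bigl(-\frac{\langle\mu_l,\eta_l\rangle}{\sqrt{N_l}}\Bigr)+o(1).
$$
We have $d\phi_l=N_l^{-(n-1)/2}\sqrt n\,d\eta_l$, where $d\eta_l$ is the Euclidean measure on the hyperplane of functions of mean zero. The integral of the $l$th factor over this whole hyperplane is
$$
\gamma(N_l)\exp\Bigl(-\frac{n}{2N_l}\sum_y\Bigl(\mu_l(y)-\frac{N_l}n\Bigr)^2\Bigr).
$$
Finally, \eqref{Q} and orthogonality on the group $\Q^L$ give $\sum_\psi\Phi(\psi)\e(-\sum_l\langle\mu_l,\psi_l\rangle)=\mathfrak{S}$. We let $N\to\infty$ and then $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
One implication is trivial. For the other, by Theorem~\ref{llt}, it suffices to show that $\mathfrak{S}\gg1$ when the congruences have a solution $a^0\in X$. Write $\Sigma(a)=(\Sigma(\m_{a,\Omega_l}))_l$. This map takes values in a group of bounded order, as $L\leq1/\delta$, and of exponent dividing $2n$. It satisfies $\Sigma(a+b)=\Sigma(a)+\Sigma(b)+B(a,b)$ with $B$ biadditive.

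Given $b_1,\ldots,b_K\in X$, colour each index $k$ by $\Sigma(b_k)+B(a^0,b_k)$ and each pair $k<k'$ by $B(b_k,b_{k'})$. If $K=K(n,\delta)$ is large enough, Ramsey's theorem gives a set $I$ of $4n$ indices on which both colourings are constant. Since $2n$ divides $4n$ and $\binom{4n}{2}$, we get $\Sigma(a^0+\sum_{k\in I}b_k)=\Sigma(a^0)$. Now take the $b_k$ independent and Haar distributed. For each non-empty $I$, the element $a^0+\sum_{k\in I}b_k$ is Haar distributed. Therefore $\P(\Sigma(a)=\Sigma(a^0))\geq2^{-K}$.

For the constant function $\mu=N_l/n$, we have $\Sigma(\mu)=\bigl(N_l(n-1)/2,\ N_l(n-1)(2n-1)/6\bigr)$. This is zero under either of the stated divisibility conditions, and then the zero orbit solves the congruences.
\end{proof}

\begin{rem}
The last assertion of Theorem~\ref{main} fails for every degenerate $W$. Suppose that $W\equiv wx^z\pmod p$, and take the shape $\{(i,j):0\leq i<h,\ j+iz\in[0,h]^q\}$ with $12n\mid h$. A balanced figure has $h(h+1)^q/p$ entries divisible by $p$. But the number of such entries is a multiple of $h$ if $w\not\equiv0$, and is at least $(h-1)(h+1)^q$ if $w\equiv0$.
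\end{rem}

The congruences on squares are a true obstruction, even for the Pascal rule.

\begin{prop}\label{needed}
Let $n=3$ and $W=1+x$. There are arbitrarily large $\frac1{18}$-dense pairs $(\Omega_1,\Omega_2)$ such that no orbit satisfies $\sum_{\Omega_1}a_\omega^2-\sum_{\Omega_2}a_\omega^2=2$.
\end{prop}

\begin{proof}
Let $m$ be a power of $3$ and let $\nabla$ be the Steinhaus triangle of order $m$. The polynomials $P=st$ and $Q=(1+s)(1+t)$ are algebraically independent over $\F_3$. So the $\binom{m+1}2$ products $E_\omega(s)E_\omega(t)=P^jQ^i$, for $\omega\in\nabla$, form a basis of the symmetric polynomials of degree less than $m$ in each variable. For $F\in\F_3[x]$ of degree less than $m$, write $F(s)F(t)=\sum c_\omega(F)E_\omega(s)E_\omega(t)$. Then $a(F)^2=\sum c_\omega(F)a_\omega^2$ for every orbit.

The products $F(s)F(t)$ span the space, so each $c_\omega$ is a non-zero quadratic form in $F$. It is thus non-zero for at least a third of all $F$. Choose $F$ with $c_\omega(F)\neq0$ on at least a third of $\nabla$, and replace it by $(x-1)^{2m}F$. This multiplies $F(s)F(t)$ by $(1+P^m+Q^m)^2$. The new coefficients form six disjoint translates of the old ones, three with each sign, in the triangle of order $3m$. Let $\Omega_1$ and $\Omega_2$ be the sets where they equal $1$ and $-1$. Each has at least $m^2/2$ cells, and the difference in the statement is always a square in $\F_3$.
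\end{proof}

One can choose nearly constant $\mu_1,\mu_2$ with $\mu_l(1)=\mu_l(2)$ that prescribe the value $2$ for this difference. The zero orbit then solves the linear congruences, but no orbit has these multiplicities.

\section{Convex shapes and higher dimensions}

In this section we consider a single shape $\Omega$. It is \textit{convex} if it is the set of lattice points of its convex hull. Let $F_\Omega=\sum_{\omega\in\Omega}E_\omega$, and let $g$ be the greatest common divisor of $n$ and of the coefficients of $F_\Omega$. We write $\nu_2$ for the $2$-adic valuation.

\begin{thm}\label{convex}
Let $\Omega$ be admissible and $\delta$-dense, and assume that $\Omega$ is convex or that $q\geq2$. If
\begin{equation}\label{obs}
\nu_2(N)=\nu_2(n)=\nu_2(g)\geq1,
\end{equation}
then no figure of shape $\Omega$ is balanced. Otherwise the proportion of balanced figures is $(g+o(1))\gamma(N)$ as $N\to\infty$.
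\end{thm}

\begin{lem}\label{rank}
Under these hypotheses, for each $p$, the dimension of the space of polynomials $F_b=\sum_{\omega\in\Omega}b_\omega E_\omega$, where $b$ runs over the orbits modulo $p$, tends to infinity with $N$.
\end{lem}

\begin{proof}
We work modulo $p$.

\smallskip\noindent\textit{Case 1: $q\geq2$.} Choose a non-zero integral linear form $\lambda$ whose minimum on the exponents of $W$ is attained at least twice. One can take a facet normal of their convex hull, or a form that is constant on them. Let $\lambda_1$ be its maximum on these exponents, so that $E_{(i,j)}$ has $\lambda$-degree $\Lambda(i,j)=\lambda(j)+i\lambda_1$. The function $\Lambda$ takes at least $\delta m$ values on $\Omega$. For such a value $s$, let $\omega_0=(i_0,j_0)\in\Omega$ have $\Lambda(\omega_0)=s$ with $i_0$ minimal.

We claim that $E_{\omega_0}$ is not spanned by the $E_{(i,j)}$ with $(\Lambda(i,j),i)$ lexicographically greater than $(s,i_0)$. Otherwise some multiple of $t-W$ in $\F_p[t^{\pm1},x^{\pm1}]$ would have a monomial as its lowest part for this bigrading of the $t^ix^j$. This is impossible, because lowest parts multiply and that of $t-W$ has at least two terms. So some orbit $b$ vanishes on all those cells and has $b_{\omega_0}=1$. Then $F_b$ has $\lambda$-degree exactly $s$. Hence the dimension is at least $\delta m$.

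\smallskip\noindent\textit{Case 2: $q=1$ and \emph{(ii)} holds.} Translate the last row to $i=0$, and use the notation of Section~4 with $\lambda(z)=z$. For $(0,z)\in\Omega$, take $b=u^+$, where $u$ is the indicator of $z$. If $b_\omega\neq0$, then $\beta_\omega\leq\alpha_\omega\leq z$, with equality throughout only for $\omega=(0,z)$. So the greatest exponent of $F_b^-$ is $z$, and the dimension is again at least $\delta m$.

\smallskip\noindent\textit{Case 3: $q=1$, \emph{(i)} holds and $\Omega$ is convex.} Translate the first row of $\Omega$ to $i=0$. Let $z^-<z^+$ be the extreme exponents of $W$ and let $\rho=z^+-z^-$. Let $[s(i),t(i)]$ be the section of the convex hull at height $i$, and let the integer $i^*$ maximize its length. That length is at least $\delta m-1\geq\delta m/2$. By concavity, all rows $2/\delta\leq i\leq i^*$ meet $\Omega$.

Suppose first that $i^*>m^{1/4}$. The sum of the convex functions $s(i)+iz^-$ and $-t(i)-iz^+$ drops by at least $1$ between $i^*-1$ and $i^*$. So one of them, say the first by symmetry, drops by at least $1/2$ at every step up to $i^*$. Hence there are $\gg m^{1/4}$ non-empty rows $i$ at which $\lceil s(i)\rceil+iz^-$ is smaller than in all earlier rows. For such a row, take $b\in X_i$ equal to $1$ on its leftmost cell. The least exponent of $F_b$ is then $\lceil s(i)\rceil+iz^-$, so these polynomials are independent.

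Suppose now that $i^*\leq m^{1/4}$, and put $d=\lceil3m^{1/4}\rceil$. The first $d$ rows of $\Omega$ are intervals. So the row $i^*$ contains an interval $J$ of $\gg m/d$ columns such that each of these rows either contains $J$ or misses it. Let $I$ be the set of rows that contain it. Let the first row $b_0$ of $b$ run over $\ker\partial_W^d$. This space has dimension $d\rho$, and its elements are determined by any $d\rho$ consecutive terms. The operator $D=\partial_{W(1/x)}\partial_W$ acts nilpotently on it, with kernel of dimension at most $2\rho$.

For $j\in J$ at distance at least $Cd$ from the ends of $J$, the coefficient of $x^j$ in $F_b$ is the $j$th term of $\sum_{i\in I}D^ib_0$. There are more than $d\rho$ such $j$. The operator $\sum_{i\in I}D^i$ is $D^{\min I}$ times an invertible one, so the dimension is at least $d\rho-2\rho i^*\geq m^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}]
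If $\psi\in\Q$ is not affine, some multiple of its coefficient $\beta$ equals $n/p$. So Lemmas~\ref{gauss} and~\ref{rank} give $\Phi(\psi)=o(1)$. Only the affine $\psi$ remain in the sum for $\mathfrak{S}$, and
$$
\mathfrak{S}=n\,\P\bigl(a(F_\Omega)=N(n-1)/2\bigr)+o(1).
$$
The sum of the entries $a(F_\Omega)$ is uniform on $g\Z/n\Z$. The residue $N(n-1)/2$ is $n/2$ if $n$ is even and $N/n$ is odd, and is $0$ otherwise. It lies outside $g\Z/n\Z$ exactly when \eqref{obs} holds. In that case no figure has the required sum. Otherwise $\mathfrak{S}=g+o(1)$, and Theorem~\ref{llt} applies.
\end{proof}

\section{Balanced Steinhaus figures}

\begin{proof}[Proof of Theorem~\ref{figures}]
All the shapes are convex and $\delta$-dense for an absolute $\delta$. Trapezoids with $h\leq m/2$ satisfy (ii), and the other shapes satisfy (i). By Theorem~\ref{convex}, it remains to decide when \eqref{obs} holds.

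For Pascal triangles, trapezoids and tetrahedra, the coefficient of $x_1^{1-m}$ in $F_\Omega$ is $1$. For lozenges, $F_\Omega(-1)=1$. So $g=1$ in these cases. For the Steinhaus tetrahedron, the coefficients of $1$ and $x_1$ are $m$ and $\binom{m+1}2-1$. If $g$ is even, then $m\equiv2\pmod4$. This gives $\nu_2(g)=1$, whereas $4$ divides $N=\binom{m+2}3$. So \eqref{obs} fails.

For the Steinhaus trapezoid, triangles included, we have over $\Z$
\begin{equation}\label{trap}
(1-x)F_\Omega=\sum_{i<h}(1+x)^i(1-x^{m-i}).
\end{equation}
Summing the geometric series, we see that $F_\Omega$ vanishes modulo $2$ if and only if
$$
(1+x)^h+1\equiv x^{m+2-h}\bigl((1+x)^h+x^h\bigr)\pmod2 .
$$
Write $h=2^sh'$ with $h'$ odd. Comparing least exponents gives $m+2-h=2^s$, so $s\geq1$. With $t=x^{2^s}$, the identity then reads $(1+t)^{h'+1}\equiv1+t^{h'+1}$. It holds exactly when $m+2=2^s(h'+1)$ is a power of $2$. In this case $N=h(2m-h+1)/2$ has $\nu_2(N)=s-1$.

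If $s=1$, then \eqref{obs} fails. If $s\geq3$, the coefficient of $x^{2^{s-1}-1}$ in \eqref{trap} is $\binom{h}{2^{s-1}}\equiv2\pmod4$, so $\nu_2(g)\leq1$ and \eqref{obs} fails again. If $s=2$, that is $h=m-2$, then \eqref{obs} holds exactly when $n\equiv2\pmod4$.
\end{proof}

The exceptional trapezoid with $m=2^k-2$ has $2(2^{k-2}-1)(2^k+1)$ cells. For each $n\equiv2\pmod4$, it is admissible for infinitely many $k$. The smallest binary one has $m=6$, $h=4$ and $18$ cells, and it always contains an even number of $1$'s.

Theorem~\ref{figures} gives no information on orders comparable to $n$. In that range we add two explicit constructions. The first is an interlacing of arithmetic progressions, as in \cite{C11}, and the second is quadratic.

\begin{prop}\label{explicit}
Let $n$ be odd. There is a balanced Steinhaus triangle of order $m$ whenever $m\equiv-1\pmod n$ and $3\nmid m$. If $n$ is prime, there is also one of order $n-1$.
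\end{prop}

\begin{proof}
Label the cell $(i,j)$ by $t=(t_1,t_2,t_3)=(m-1-i-j,\,j,\,i)$. Suppose that an array $b$ satisfies
\begin{equation}\label{sym}
b(t_1+1,t_2,t_3)+b(t_1,t_2+1,t_3)+b(t_1,t_2,t_3+1)=0\quad\text{for }t_1+t_2+t_3=m-2,
\end{equation}
and that it changes sign when $t_1$ and $t_2$ are exchanged. Then $(-1)^{t_3}b$ is a Steinhaus triangle with the same multiplicities as $b$. Let $\chi(t)=t_1-t_2\bmod3$ and $\varrho(t)=(t_3,t_1,t_2)$, so that $\chi(\varrho t)=\chi(t)+m-1$.

If $3\nmid m$, take $b(t)=F(\varrho^{\chi(t)}t)$ with $F(t)=t_1-t_2$. If $m=n-1$ is divisible by $3$ and $n$ is prime, take $b(t)=F(\varrho^{-\chi(t)}t)$ with $F(t)=(t_3+1)(t_1-t_2)$. Both arrays have the required antisymmetry. For $t_1-t_2\equiv0,1,2\pmod3$, the left side of \eqref{sym} is $0,0,0$ in the first case and $0,-(m+1),m+1$ in the second. The maps $t\mapsto\varrho^{\pm\chi(t)}t$ multiply $\chi$ by $m$ and by $2-m$ respectively, so they permute the cells. Thus $b$ has the same multiplicities as $F$.

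On the row with $k$ cells, $t_1-t_2$ runs through $k-1,k-3,\ldots,1-k$. Modulo $n$, the row with $m+1-k$ cells continues this progression to one of length $m+1$, which is balanced. In the second case the two rows are multiplied by the units $-k$ and $k$, and the sign does not matter since each row is invariant under negation. Summing over $1\leq k\leq m$ counts each row twice, so $F$ is balanced.
\end{proof}

For example, the second construction gives the first row $(2,3,1,6,4,5)$ modulo $7$. Together with the orders $m\equiv0\pmod n$ of \cite{C11}, Proposition~\ref{explicit} covers at least $5/6$ of the admissible orders modulo any odd prime power, in place of $2/3$.

\section{Conclusions and open problems}

For a fixed non-degenerate automaton, Theorem~\ref{main} reduces Problem~\ref{prob} to two congruences for all large dense shapes. For convex shapes, and in dimension at least $2$, only the parity condition \eqref{obs} remains. We have not controlled the dependence of $N_0$ on $n$, so Molluzzo's problem is not settled here for all orders. For a prime modulus, the orders left by \cite{C11} and Proposition~\ref{explicit} are the following.

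\begin{prob}
Let $p$ be an odd prime and let $k\geq2$ satisfy $kp\equiv1\pmod3$. Is there always a balanced Steinhaus triangle of order $kp-1$ modulo $p$?
\end{prob}

The example of Proposition~\ref{needed} uses two shapes. We do not know whether one suffices.

\begin{prob}
For $q=1$, are there arbitrarily large admissible $\delta$-dense shapes that carry no balanced figure although the linear congruence can be solved?
\end{prob}

Finally, some density is needed in Theorem~\ref{llt}. For the binary Pascal rule, the entries at $(0,2^k)$ and $(2^k,0)$ add up to $a_{0,0}$ for every $k$. Any union of such pairs is therefore balanced with probability at least $1/2$.

\begin{prob}
Does Theorem~\ref{llt} hold for all shapes whose diameter is bounded by a fixed power of their cardinality?
\end{prob}

\end{document}
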